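# Covariant Differential Calculi of Minimal Dimension on Compact Quantum Homogeneous Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal A$ be the standard formal deformation of a compact connected Lie group $U$, and let $H$ be any coisotropic closed subgroup. We determine the least dimension of a covariant first order differential calculus on a quantization of $U/H$ whose classical limit contains the ordinary one-forms. The minimum is attained by a calculus induced from a left-covariant calculus of the same dimension on $\mathcal A$, defined by L-functionals. It equals $\dim U/H$ exactly when the fibre of $U/H$ over the associated flag manifold is locally the Shilov boundary of a symmetric tube domain.

## 0. Introduction

Covariant differential calculi in the sense of Woronowicz [W] often need more one-forms than the underlying manifold has dimensions. The standard bicovariant calculi on $SU_q(N)$ have dimension $N^2$, and the calculus of Podleś on his quantum 2-spheres has dimension three [P].

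Schmüdgen [S] showed that this excess can be avoided on the spheres $GL_q(N)/GL_q(N-1)$. He considers the subalgebra of a coquasitriangular Hopf algebra generated by elements $x_i=u^i_n$ and $y_i=S(u^n_i)$. On it he obtains an inner covariant first order differential calculus (FODC), induced from a left-covariant FODC of dimension $2n-1$ [S, Proposition 4]. The hypotheses are restrictive. Differentiating the quadratic relations of the $x_i$ by means of [S, Proposition 2] shows that the R-matrix satisfies a quadratic equation.

Calculi of classical dimension were later found on irreducible flag manifolds [HK], on flag manifolds of type A [OS], and on flag manifolds without components $F_4,E_7,E_8$ [Ma]; see also [CHP]. On several quantum symmetric spaces, calculi of larger dimension are known [Her], [We].

In this paper we find the exact minimal dimension for every homogeneous space of a compact group $U$ that admits a quantization as a coideal subalgebra. Such a space is $U/H$ with $H$ coisotropic. Let $L$ be the smallest standard Levi subgroup containing $H$. Locally, $L/H$ is the product of a flat torus of dimension $f$ and of irreducible compact symmetric spaces $S_1,\dots,S_c$. Let $d_j$ be the least dimension of a nontrivial irreducible spherical representation for the simply connected space $S_j$. We prove that the minimal dimension is
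$$\mu(H)=\dim U/L+\sum_{j=1}^c(d_j-1)+\max(c,f).\tag{1}$$
It is the classical dimension if and only if $c\le f$ and every $S_j$ belongs to a Euclidean Jordan algebra. The spheres of [S] are an instance of $c=0$, $f=1$.

From [S] we take induction from the quantum group and twisting by group-like elements. For the factors $S_j$ we use the r-form calculi of Hermisson [Her]. The lower bound starts from the known passage from calculi to flat contravariant connections [Ha], [BM], and from these to Lie algebra representations [Lu], [MT].

We work with a formal deformation parameter and with first order calculi. Higher forms and $*$-structures are not considered.

Section 1 fixes the definitions, and Section 2 describes coisotropic subgroups and states the theorem. The quantum spaces are built in Section 3 and the calculi in Section 4. Section 5 proves the lower bound. Section 6 treats the case of classical dimension and gives examples.

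## 1. Preliminaries

Let $U$ be a compact connected Lie group with maximal torus $T$ and complexification $G$. We fix opposite Borel subalgebras $\mathfrak b=\mathfrak b^+$ and $\mathfrak b^-$ containing $\mathfrak t$, and an invariant symmetric form $(\cdot,\cdot)$ on $\mathfrak g$ that is negative definite on $\mathfrak u$. Put $R=\mathbb C[[\hbar]]$ and $\mathbb K=\mathbb C((\hbar))$. For an $R$-module $N$ we write $\bar N=N/\hbar N$.

The Drinfeld–Jimbo algebra $\mathcal U_\hbar(\mathfrak g)$ (see [KS]) has a universal R-matrix
$$\mathcal R=1+\hbar r+\dots\in\mathcal U_\hbar(\mathfrak b^+)\hat\otimes\,\mathcal U_\hbar(\mathfrak b^-),\qquad r=\tfrac12\sum_k t_k\otimes t_k+\sum_{\alpha>0}e_\alpha\otimes e_{-\alpha}.$$
Here $(t_k)$ is an orthonormal basis of $i\mathfrak t$ and $(e_\alpha,e_{-\alpha})=1$. The deformation of a finite-dimensional module $V$ is denoted by $V_\hbar$. The matrix coefficients of the deformed $G$-modules span a Hopf algebra $\mathcal A$ over $R$ with $\bar{\mathcal A}=\mathcal O(U)$. It is a module algebra for $x\triangleright a=a_{(1)}\langle x,a_{(2)}\rangle$.

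For $a\in\mathcal A$, let $\xi_a\in\mathfrak g^*$ be the differential of $\bar a$ at the identity. Define
$$\ell^+(a)=(\mathrm{id}\otimes a)(\mathcal R),\qquad \ell^-(a)=(\mathrm{id}\otimes a)(\mathcal R_{21}^{-1}).$$
Up to the antipode, the matrix entries of $\ell^\pm$ in a module are its L-functionals. With $r^+(\xi)=(\mathrm{id}\otimes\xi)r$ and $r^-(\xi)=-(\xi\otimes\mathrm{id})r$ we have
$$\ell^\pm(ab)=\ell^\pm(b)\ell^\pm(a),\qquad \ell^\pm(a)\equiv\varepsilon(a)+\hbar\,r^\pm(\xi_a)\pmod{\hbar^2}.\tag{2}$$

The reductions of $\hbar^{-1}[a,b]$ and $\hbar^{-1}(\Delta-\Delta^{\rm op})$ are the standard Poisson bracket $\{a,b\}$ and cobracket $\delta$. They make $\mathfrak g^*$ a Lie algebra with $[\xi_a,\xi_b]=\xi_{\{a,b\}}$. In the double $\mathfrak g\oplus\mathfrak g^*$,
$$[x,\xi]=\mathrm{ad}^*_x\xi+(\xi\otimes\mathrm{id})\delta(x).\tag{3}$$
This double is the complexification of the real Lie algebra $\mathfrak g=\mathfrak u\oplus\mathfrak s$, where $\mathfrak s=i\mathfrak t\oplus[\mathfrak b,\mathfrak b]$ is paired with $\mathfrak u$ by a multiple of $\mathrm{Im}(\cdot,\cdot)$ [LW]. Up to a nonzero constant, $r^+$ is the complex linear extension of the inclusion $\mathfrak s\to\mathfrak g$.

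Let $H\subseteq U$ be a closed subgroup, possibly disconnected. A *quantization* of $U/H$ is a subalgebra $\mathcal X\subseteq\mathcal A$ with
$$\Delta(\mathcal X)\subseteq\mathcal A\otimes\mathcal X,\qquad \mathcal X\cap\hbar\mathcal A=\hbar\mathcal X,\qquad\bar{\mathcal X}=\mathcal O(U/H).$$
If one exists, then $\mathcal O(U/H)$ is a Poisson subalgebra of $\mathcal O(U)$. Subgroups with the latter property are called *coisotropic*.

Let $\Gamma$ be a left-covariant $\mathcal X$-bimodule without $\hbar$-torsion, and let $\mathrm d:\mathcal X\to\Gamma$ be an $R$-linear covariant derivation. We call $(\Gamma,\mathrm d)$ a *semiclassical FODC* if:

- (C1) $x\omega-\omega x\in\hbar\Gamma$ for all $x\in\mathcal X$ and $\omega\in\Gamma$;
- (C2) the resulting map $\Omega^1(U/H)\to\bar\Gamma$ from the ordinary one-forms is injective;
- (C3) $\Gamma/\mathcal X\mathrm d\mathcal X$ is a torsion $R$-module.

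Thus $\mathbb K\otimes\Gamma$ is a covariant FODC in the usual sense, and it has a classical limit containing the ordinary calculus. The words *induced* and *inner* will refer to $\mathbb K\otimes\Gamma$. With $\mathcal X^+=\mathcal X\cap\ker\varepsilon$, the dimension is
$$\dim\Gamma=\dim_{\mathbb K}\mathbb K\otimes(\Gamma/\mathcal X^+\Gamma).$$
We say that $\Gamma$ is *of classical type* if $\Gamma=\mathcal X\mathrm d\mathcal X$ and the map in (C2) is bijective.

Let $W(\Gamma)=\bar\Gamma/\bar{\mathcal X}^+\bar\Gamma$ be the fibre of $\bar\Gamma$ at the base point. Equivariant $\mathcal O(U/H)$-modules are flat, and passing to the fibre is exact and faithful on them. Hence (C2) can be checked on the fibre. Moreover $\mathrm{Tor}_1^{\mathcal X}(\mathbb C,\Gamma)=\mathrm{Tor}_1^{\bar{\mathcal X}}(\mathbb C,\bar\Gamma)=0$, so $\Gamma/\mathcal X^+\Gamma$ has no torsion. Consequently
$$\dim\Gamma\ge\dim W(\Gamma),\quad\text{with equality if $\Gamma$ is a finitely generated left $\mathcal X$-module.}\tag{4}$$

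## 2. Coisotropic subgroups and the number $\mu(H)$

From now on $H$ is coisotropic. Put $\mathfrak s_H=\{y\in\mathfrak s:\mathrm{Im}(y,\mathfrak h)=0\}$. By [Dr], $\mathfrak d=\mathfrak h\oplus\mathfrak s_H$ is a real subalgebra of $\mathfrak g$ which is Lagrangian for $\mathrm{Im}(\cdot,\cdot)$. This *Drinfeld subalgebra* is determined by the Poisson homogeneous space and depends equivariantly on the base point. In particular, $H$ normalizes it. Its complexification is the subalgebra $\mathfrak d_{\mathbb C}=\mathfrak h_{\mathbb C}\oplus\mathfrak h^\perp$ of the double, where $\mathfrak h^\perp\subseteq\mathfrak g^*$ is the annihilator of $\mathfrak h$.

We use the classification of Lagrangian subalgebras due to Karolinsky [Ka], in the form of [De, Théorème 1]. It provides a parabolic subalgebra $\mathfrak p$ with nilradical $\mathfrak n$ with the following property. For every Levi factor $\mathfrak l=\mathfrak m\oplus\mathfrak z$ of $\mathfrak p$, with $\mathfrak m$ semisimple and $\mathfrak z$ central, one has
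$$\mathfrak d=\mathfrak m_0\oplus\mathfrak v\oplus\mathfrak n,$$
where $\mathfrak m_0$ is a real form of $\mathfrak m$ and $\mathfrak v$ is Lagrangian in $\mathfrak z$.

**Lemma 1.** *We have $\mathfrak p\supseteq\mathfrak b$. Take $\mathfrak l\supseteq\mathfrak t$, and put $\mathfrak k=\mathfrak m_0\cap\mathfrak u$ and $\mathfrak z_H=\mathfrak z\cap\mathfrak h$. Let $\mathfrak a$ be the orthogonal complement of $i\mathfrak z_H$ in $\mathfrak z\cap i\mathfrak t$. Let $K$ and $L$ be the connected subgroups of $U$ with Lie algebras $\mathfrak k$ and $\mathfrak l\cap\mathfrak u$.*

(i) *$\mathfrak h=\mathfrak k\oplus\mathfrak z_H$ and $\mathfrak v=\mathfrak z_H\oplus\mathfrak a$. The subalgebra $\mathfrak k$ is maximal compact in $\mathfrak m_0$, and*
$$\mathfrak m_0=(\mathfrak m_0\cap\mathfrak u)\oplus(\mathfrak m_0\cap\mathfrak s).\tag{5}$$

(ii) *If $g\in L$ and $\mathrm{Ad}_g^{-1}\mathfrak m_0$ also satisfies (5), then $g\in KT$.*

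(iii) *$H=KD$, where $D=H\cap T$.*

**Proof.** The subalgebra $\mathfrak s_H+\mathfrak n$ of $\mathfrak d$ is solvable. By Lie's theorem its elements have real eigenvalues in a faithful representation of $G$, so it meets $\mathfrak h$ trivially. Hence $\mathfrak n\subseteq\mathfrak s_H$. As $\mathfrak n$ consists of nilpotent elements, it lies in $[\mathfrak b,\mathfrak b]$. Taking orthogonal complements gives $\mathfrak p\supseteq\mathfrak b$.

(i): Both $\mathfrak u\cap\mathfrak p$ and $\mathfrak s$ are the sums of their intersections with $\mathfrak m$, $\mathfrak z$ and $\mathfrak n$. So $\mathfrak d=(\mathfrak d\cap\mathfrak u)\oplus(\mathfrak d\cap\mathfrak s)$ yields the three decompositions. A maximal compact subalgebra containing $\mathfrak k$ meets $\mathfrak s$ trivially, and thus equals $\mathfrak k$ by (5).

(ii): Consider the orbit of $\mathfrak b\cap\mathfrak m$ in the flag manifold of $\mathfrak m$ under the connected group of $\mathfrak m_0$. By (5), the $K$-orbit is open in it. Being compact, the $K$-orbit is the whole orbit, which is therefore closed. A real form has exactly one closed orbit on the flag manifold [Wo]. By assumption the orbit of $\mathrm{Ad}_g(\mathfrak b\cap\mathfrak m)$ is closed as well, so $g\in KT$.

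(iii): The group $H$ normalizes $\mathfrak d+i\mathfrak d=\mathfrak p$, so $H\subseteq L$. It normalizes $\mathfrak m_0=\mathfrak d\cap\mathfrak m$, and (ii) applies. $\square$

Since $\mathfrak p=\mathfrak h+i\mathfrak h+\mathfrak b$, the group $L$ is the smallest standard Levi subgroup containing $H$. Put $f=\dim\mathfrak a$. Let $\mathfrak m_1,\dots,\mathfrak m_c$ be the complexifications of the noncompact simple ideals of $\mathfrak m_0$, with complexified Cartan decompositions $\mathfrak m_j=\mathfrak k_j\oplus\mathfrak q_j$. The summands are orthogonal, so the corresponding involution preserves $\mathfrak u\cap\mathfrak m_j$. It defines the compact symmetric space $S_j$ of the Introduction.

The number $d_j$ is the least dimension of a nontrivial simple $\mathfrak m_j$-module with a nonzero $\mathfrak k_j$-fixed vector. If $V$ is any nontrivial simple module with such a vector $v$, then
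$$V^{\mathfrak k_j}=\mathbb Cv,\quad\text{and $x\mapsto xv$ embeds $\mathfrak q_j$ into the $\mathfrak k_j$-invariant complement of $\mathbb Cv$.}\tag{6}$$
The first assertion is Cartan's multiplicity one theorem [He]. For the second, note that $\mathfrak q_j$ has no $\mathfrak k_j$-invariants. Further, a subalgebra strictly larger than $\mathfrak k_j$ contains a Borel subalgebra and so cannot annihilate $v$.

We can now state the main result, with $\mu(H)$ given by (1).

**Theorem 2.** *Let $H$ be a coisotropic closed subgroup of a compact connected Lie group $U$.*

(i) *Every semiclassical FODC on every quantization of $U/H$ has dimension at least $\mu(H)$.*

(ii) *There is a quantization of $U/H$ with a semiclassical FODC of dimension $\mu(H)$. This FODC is induced from a left-covariant FODC of dimension $\mu(H)$ on $\mathcal A$. If $f>c$ or $L=U$, it can be chosen inner.*

## 3. Quantum spaces associated with coisotropic subgroups

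We need two facts on the quantum symmetric pairs of Letzter [Le] and Kolb [Ko]. For their formal version see [DNTY, Sections 3, 4 and Proposition C.1]. Let $\vartheta$ be a conjugate of the involution of $\mathfrak m_j$ in maximally split position, with Satake diagram $(X,\tau)$. Let $\mathfrak m_X$ be the semisimple subalgebra belonging to $X$, and $\mathfrak t^\vartheta$ the fixed part of the Cartan subalgebra of $\mathfrak m_j$.

**(Q1)** A *Letzter–Kolb algebra* is the closed subalgebra of $\mathcal U_\hbar(\mathfrak m_j)$ generated by $\mathcal U_\hbar(\mathfrak m_X)$, $\mathfrak t^\vartheta$ and the elements
$$B_i=F_i+\gamma_i\,T_{w_X}(E_{\tau(i)})K_i^{-1}+\sigma_i\,\hbar^{-1}(K_i^{-1}-1),\qquad i\notin X,$$
with admissible parameters. We take each parameter to be zero or invertible in $R$. The algebra is a right coideal. It is a flat deformation of the enveloping algebra of a conjugate of $\mathfrak m_j^\vartheta$, called its classical limit. In the non-Hermitian case this limit is $\mathfrak m_j^\vartheta$, which is coisotropic. (If $\mathfrak m_j$ has two simple summands, the algebra is a twisted diagonal copy of the quantized enveloping algebra of one summand.)

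**(Q2)** In the Hermitian case, let $Z$ be a central element of $\mathfrak k_j\cap\mathfrak u$ such that $\mathrm{ad}\,Z$ is a complex structure on $\mathfrak q_j\cap\mathfrak u$. The compact adjoint orbit of $Z$ contains a continuous path $Z_\phi$, $-1\le\phi\le1$, given by interpolated Cayley transforms, which joins its dominant and antidominant points. The centralizers of the $Z_\phi$ are coisotropic. For $|\phi|<1$ they are classical limits of Letzter–Kolb algebras.

We also count $T$-conjugates of these algebras as Letzter–Kolb algebras.

Let $\mathcal M$ be the tensor category of direct sums of deformed finite-dimensional $\mathfrak m$-modules, equipped with a diagonalizable $T$-action such that $txt^{-1}=\mathrm{Ad}_t(x)$ for $x\in\mathcal U_\hbar(\mathfrak m)$. With the action $\triangleright$ and right translation by $T$, the algebra $\mathcal A$ is an algebra in $\mathcal M$.

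**Proposition 3.** *There are $R$-submodules $V^{\mathcal H}\subseteq V$, functorial in $V\in\mathcal M$, such that*
$$V^{\mathcal H}\cap\hbar V=\hbar V^{\mathcal H},\qquad\overline{V^{\mathcal H}}=\bar V^{\mathfrak k}\cap\bar V^D,\qquad V^{\mathcal H}\otimes V'^{\mathcal H}\subseteq(V\otimes V')^{\mathcal H}.\tag{7}$$
*In particular, $\mathcal X=\mathcal A^{\mathcal H}$ is a quantization of $U/H$.*

**Proof.** *Step 1: $\mathfrak k_j$ is the classical limit of a Letzter–Kolb algebra $\mathcal C_j$.*

Up to a constant, the skew part of $r$ corresponds to the operator $J$ on $\mathfrak u$ which is zero on $\mathfrak t$ and $\pm i$ on the positive and negative root spaces. For a coisotropic conjugate $\mathfrak k'$ of $\mathfrak k_j$, the compression of $J$ to the orthogonal complement of $\mathfrak k'$ in $\mathfrak m_j$ is $\mathfrak k'$-invariant. This compression determines the Poisson structure of the quotient.

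In the non-Hermitian case the compression vanishes, and we take $\mathfrak k'=\mathfrak m_j^\vartheta$. In the Hermitian case it equals $\lambda\,\mathrm{ad}\,Z'$, where $Z'$ is the corresponding conjugate of $Z$. Here $|\lambda|\le\|J\|=1$, and the endpoints of the path in (Q2) give $\lambda=1$ and $\lambda=-1$. So some $Z_\phi$ gives the same $\lambda$ as $Z$, and we take its centralizer as $\mathfrak k'$.

In both cases some $g$ in the compact group of $\mathfrak m_j$ carries $\mathfrak k'$ to $\mathfrak k_j$ and matches the compressions. It therefore carries the Drinfeld subalgebra of $\mathfrak k'$ to $\mathfrak m_0\cap\mathfrak m_j$. The latter is semisimple, which excludes $\phi=\pm1$. Lemma 1(ii) gives $g\in KT$, so $\mathfrak k_j$ is $T$-conjugate to $\mathfrak k'$.

*Step 2: $D$ normalizes $\mathcal C_j$.*

By (5) we have $\mathfrak k_j+(\mathfrak b\cap\mathfrak m_j)=\mathfrak m_j$. Comparing dimensions with $\mathfrak m_j^\vartheta$ gives
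$$\mathfrak k_j\cap\mathfrak b=\mathfrak t^\vartheta+(\mathfrak m_X\cap\mathfrak b).$$
For $t\in D$, the element $\mathrm{Ad}_t\bar B_i-t^{-\alpha_i}\bar B_i$ lies in this space. It is a combination of a root vector outside $\mathfrak m_X$ and of the coroot of $\alpha_i$, which is not in $\mathfrak t^\vartheta$. So it vanishes. By our choice of parameters, $\mathrm{Ad}_tB_i=t^{-\alpha_i}B_i$.

*Step 3: invariants.*

Let $\mathcal C\subseteq\mathcal U_\hbar(\mathfrak m)$ be the tensor product of the $\mathcal C_j$ and of the quantized enveloping algebras of the remaining simple ideals. Set
$$V^{\mathcal H}=\{v\in V^D: xv=\varepsilon(x)v\text{ for all }x\in\mathcal C\}.$$
The first relation in (7) is clear, and the third holds because $\mathcal C$ is a right coideal. Taking $D$-invariants is exact, and simple $\mathfrak m$-modules are tensor products. By Step 2 it therefore remains to lift $\mathfrak k_j$-invariant vectors to $\mathcal C_j$-invariant ones.

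The centre of $\mathfrak k_j$ has dimension at most one, so $H^2(\mathfrak k_j,\mathcal U(\mathfrak k_j))=0$ and $\mathcal C_j\cong\mathcal U(\mathfrak k_j)[[\hbar]]$. If $\mathfrak k_j$ is semisimple, its modules are rigid and the invariants lift.

Otherwise $Z$ lifts to a central element of $\mathcal C_j$. As $\mathcal C_j$ is a right coideal, the image of this element in $\mathrm{End}((\mathfrak m_j)_\hbar)$ is a $\mathcal C_j$-invariant vector lifting $\mathrm{ad}\,Z$. The matrix coefficients of the vector $\mathrm{ad}\,Z$ generate the algebra of $\mathfrak k_j$-invariant regular functions on the simply connected group of $\mathfrak m_j$. Products of invariants are invariant, so all these functions lift. By the Peter–Weyl decomposition, so do all invariant vectors.

The last assertion follows from (7) and Lemma 1(iii). $\square$

## 4. Construction of the calculi

Let $\mathcal X=\mathcal A^{\mathcal H}$. We first define some objects of $\mathcal M$ that carry a right $\mathcal A$-action, written $e\leftharpoonup a$.

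**The flag directions.** Let $P^\pm$ be the deformed adjoint module $\mathfrak g_\hbar$ with $e\leftharpoonup a=\ell^\pm(a)e$. Let $N^+\subseteq P^+$ and $N^-\subseteq P^-$ be the sums of the weight spaces for the roots of $\mathfrak n$ and for their negatives, respectively.

Choose $z_0\in\mathfrak z$ with centralizer $\mathfrak l$, taking $z_0=0$ if $L=U$. Lift it to a $\mathcal U_\hbar(\mathfrak l)$-invariant vector $\theta_0\in\mathfrak g_\hbar$, with $\theta_0=0$ if $z_0=0$. Since $\ell^\pm(a)\in\mathcal U_\hbar(\mathfrak b^\pm)$,
$$N^\pm\leftharpoonup a\subseteq N^\pm,\qquad \ell^\pm(a)\theta_0\in\varepsilon(a)\theta_0+N^\pm.\tag{8}$$

**The fibre directions.** Put $m=\max(c,f)$, and choose $z_1,\dots,z_m\in\mathfrak z$ which together with $\mathfrak z_H$ span $\mathfrak z$ over $\mathbb C$. For $j\le c$, let $V_j$ be a nontrivial simple $\mathfrak m_j$-module of dimension $d_j$ with a nonzero $\mathfrak k_j$-fixed vector $v_j$. The other ideals of $\mathfrak m$ act trivially on it. For $c<j\le m$, let $V_j=\mathbb Cv_j$ be trivial. On $P_j=(V_j)_\hbar$ set
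$$e\leftharpoonup a=\ell^+_{\mathfrak m}\big(\exp(\hbar z_j)\triangleright a\big)\,e,$$
where $\ell^+_{\mathfrak m}$ is formed with the R-matrix of $\mathcal U_\hbar(\mathfrak m)$.

Fix a weight $\nu_j$ occurring in $v_j$, and let $t\in T$ act on the $\nu$-weight space by $t^{\nu-\nu_j}$. Then $P_j\in\mathcal M$. By (6), $D$ preserves the line $\mathbb Cv_j$, and hence fixes $v_j$. By (7), $v_j$ lifts to some $\theta_j\in P_j^{\mathcal H}$.

The actions of $\mathfrak k$ and $D$ on $V_j$ come from a representation of $H$. Indeed, $L$ acts projectively on $V_j$ and $H$ preserves $\mathbb Cv_j$, so the action of $H$ can be normalized to fix $v_j$.

**The calculus.** Put
$$\tilde P=P^+\oplus P^-\oplus\bigoplus_{j=1}^mP_j,\qquad P=N^+\oplus N^-\oplus\bigoplus_{j=1}^mP_j,\qquad\theta=(\theta_0,\theta_0,\theta_1,\dots,\theta_m)\in\tilde P^{\mathcal H}.$$
The rank of $P$ is $\mu(H)$. The formula
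$$a(b\otimes e)a'=aba'_{(1)}\otimes e\leftharpoonup a'_{(2)}$$
makes $\mathcal A\otimes\tilde P$ a left-covariant $\mathcal A$-bimodule, with sub-bimodule $\mathcal A\otimes P$.

Let $(e_k)$ be a basis of $P$. By (2) and (8) there are functionals $X_k$ on $\mathcal A$ with
$$\theta\leftharpoonup a-\varepsilon(a)\theta=\hbar\sum_kX_k(a)e_k.$$
They are linear combinations of $\varepsilon$ and of L-functionals multiplied by group-like elements. Writing $\theta$ for $1\otimes\theta$, we obtain the covariant derivation
$$\mathrm da=\hbar^{-1}(\theta a-a\theta)=\sum_ka_{(1)}X_k(a_{(2)})\otimes e_k\in\mathcal A\otimes P.\tag{9}$$

If $f>c$, there is a second version of the construction. Omit $P_m$ and $\theta_m$, let $a$ act on $P^\pm$ by $\ell^\pm(\exp(\hbar z_m)\triangleright a)$, and adjoin $R(\theta_0,\theta_0)$ to $P$. By (8), $P$ is again a submodule of rank $\mu(H)$, and now $\theta\in P$.

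**Proposition 4.** *In either version, $\Gamma=(\mathcal A\otimes P)^{\mathcal H}$ is a left-covariant $\mathcal X$-bimodule containing $\mathrm d\mathcal X$. It satisfies (C1) and (C2), and $W(\Gamma)=\bar P$.*

**Proof.** On each summand of $\tilde P$, the map $e\otimes a\mapsto a_{(1)}\otimes e\leftharpoonup a_{(2)}$ is an R-matrix braiding, possibly preceded by the action of some $\exp(\hbar z)$, $z\in\mathfrak z$, on $a$. Hence it is a morphism in $\mathcal M$. So are the left and right multiplications of $\mathcal A$ on $\mathcal A\otimes\tilde P$. By (7) and (9), $\Gamma$ is an $\mathcal X$-bimodule containing $\mathrm d\mathcal X$. It is a subcomodule because the left coaction commutes with $\triangleright$ and with right translations.

Condition (C1) follows from (2) and the first relation in (7). The second relation gives $\bar\Gamma=(\mathcal O(U)\otimes\bar P)^H$, whose fibre is $\bar P$.

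In the first version, the map in (C2) sends an element $\xi\in\mathfrak h^\perp$ of the cotangent space to
$$\Big([r^+(\xi),z_0],\ [r^-(\xi),z_0],\ \big(r^+_{\mathfrak m}(\xi)v_j+\xi(z_j)v_j\big)_{j}\Big).$$
Suppose this vanishes. The first two components show that $\xi$ annihilates all root spaces outside $\mathfrak l$. By (6), the other components give $\xi(z_j)=0$ for all $j$, and $r^+_{\mathfrak m}(\xi)\in\mathfrak k_{\mathbb C}$.

But $r^+_{\mathfrak m}$ maps the annihilator of $\mathfrak k$ in $\mathfrak m^*$ isomorphically onto the complex span of $\mathfrak m_0\cap\mathfrak s$. By (5), this span is complementary to $\mathfrak k_{\mathbb C}$. So $\xi$ vanishes on $\mathfrak m$. It vanishes on $\mathfrak z$ by the choice of the $z_j$. Thus $\xi=0$.

In the second version, the last component is replaced by the additional summand $\xi(z_m)(z_0,z_0)$, and the same argument applies. $\square$

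Condition (C3) will be deduced from the lower bound.

## 5. The lower bound

In this section $\mathcal X$ is an arbitrary quantization of $U/H$, and $(\Gamma,\mathrm d)$ is required to satisfy only (C1) and (C2). Put $W=W(\Gamma)$. A *cocycle* of a Lie algebra with values in a module is a linear map $\kappa$ with $\kappa([x,y])=x\kappa(y)-y\kappa(x)$.

**Lemma 5.** *The space $W$ is a $\mathfrak d_{\mathbb C}$-module, and there is a cocycle $\kappa:\mathfrak d_{\mathbb C}\to W$ with kernel $\mathfrak h_{\mathbb C}$.*

**Proof.** For $a\in\mathcal X$, let $\nabla_a$ be the operator on $\bar\Gamma$ induced by $\hbar^{-1}[a,\cdot\,]$. It depends only on $\bar a$. Associativity and the Leibniz rule give
$$\nabla_a(b\omega)=\{a,b\}\omega+b\nabla_a\omega,\qquad\nabla_{ab}=a\nabla_b+b\nabla_a,$$
$$[\nabla_a,\nabla_b]=\nabla_{\{a,b\}},\qquad\mathrm d\{a,b\}=\nabla_a\mathrm db-\nabla_b\mathrm da.\tag{10}$$
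Since $\{a,b\}$ vanishes at the base point, $\nabla_a$ descends to an operator on $W$. This operator depends only on $\xi_a\in\mathfrak h^\perp$, and we call it $\rho(\xi_a)$. Let $\kappa(\xi_a)$ be the class of $\mathrm da$. By (10), $\rho$ is a representation of $\mathfrak h^\perp$ and $\kappa$ is a cocycle on $\mathfrak h^\perp$. By (C2), $\kappa$ is injective.

The coactions define right actions $\omega\triangleleft x=\langle x,\omega_{(-1)}\rangle\omega_{(0)}$ of $\mathcal U_\hbar(\mathfrak g)$ on $\mathcal X$ and $\Gamma$. For $x\in\mathfrak h_{\mathbb C}$, let $\rho(x)$ be the operator on $W$ induced by $\omega\mapsto-\omega\triangleleft x$, and put $\kappa(x)=0$. This defines a representation of $\mathfrak h_{\mathbb C}$. Since $\bar a$ is right $H$-invariant, $\xi_{a\triangleleft x}=-\mathrm{ad}_x^*\xi_a$. Covariance of $\mathrm d$ therefore gives
$$\kappa(\mathrm{ad}_x^*\xi)=\rho(x)\kappa(\xi).\tag{11}$$

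Now apply a lift of $x$ to $a\omega-\omega a$, divide by $\hbar$ and reduce modulo $\hbar$. With $\delta(x)=\sum x'\otimes x''$, the result is
$$(\nabla_a\omega)\triangleleft x=\nabla_{a\triangleleft x}\,\omega+\nabla_a(\omega\triangleleft x)+\sum(a\triangleleft x')(\omega\triangleleft x'').$$
By coisotropy, $(\xi\otimes\mathrm{id})\delta(x)\in\mathfrak h_{\mathbb C}$ for $\xi\in\mathfrak h^\perp$. On the fibre the last identity thus reads
$$[\rho(x),\rho(\xi)]=\rho(\mathrm{ad}_x^*\xi)+\rho\big((\xi\otimes\mathrm{id})\delta(x)\big).$$
By (3), $\rho$ is a representation of $\mathfrak d_{\mathbb C}$. By (3) and (11), $\kappa$ is a cocycle on $\mathfrak d_{\mathbb C}$. $\square$

**Proposition 6.** *$\dim W\ge\mu(H)$.*

**Proof.** We may assume that $W$ is finite-dimensional. By Lemma 1, $\mathfrak d_{\mathbb C}$ is the semidirect product of $\mathfrak m\oplus(\mathfrak z_H)_{\mathbb C}\oplus\mathfrak a_{\mathbb C}$ with the ideal $\mathfrak N=\mathfrak n\otimes_{\mathbb R}\mathbb C$, and $\dim\mathfrak N=\dim U/L$. Since $\mathfrak v$ spans $\mathfrak z$ over $\mathbb C$, we have $[\mathfrak v,\mathfrak n]=\mathfrak n$. By Lie's theorem, $\mathfrak N$ acts nilpotently on $W$.

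Call a subalgebra $\mathfrak e$ with $\mathfrak h_{\mathbb C}\subseteq\mathfrak e\subseteq\mathfrak d_{\mathbb C}$ *admissible* if
$$\mathfrak e+\mathfrak N=\mathfrak h_{\mathbb C}+\sum_{j\in I}\mathfrak m_j+\mathfrak a'+\mathfrak N$$
for some $I\subseteq\{1,\dots,c\}$ and some subspace $\mathfrak a'\subseteq\mathfrak a_{\mathbb C}$. For such $\mathfrak e$ put
$$\mu(\mathfrak e)=\dim(\mathfrak e\cap\mathfrak N)+\sum_{j\in I}(d_j-1)+\max(|I|,\dim\mathfrak a').$$
Then $\mu(\mathfrak d_{\mathbb C})=\mu(H)$, so by Lemma 5 it suffices to prove the following claim.

*Let $\mathfrak e$ be admissible, and let $Y$ be a finite-dimensional $\mathfrak e$-module on which $\mathfrak e\cap\mathfrak N$ acts nilpotently. If there is a cocycle $\kappa:\mathfrak e\to Y$ with kernel $\mathfrak h_{\mathbb C}$, then $\dim Y\ge\mu(\mathfrak e)$.*

We use induction on $\dim Y$. If $Y=0$, then $\mathfrak e=\mathfrak h_{\mathbb C}$ and $\mu(\mathfrak e)=0$. Otherwise choose a simple quotient $Q=Y/Y'$. Let $\kappa_Q$ be the resulting cocycle with values in $Q$, and let $\mathfrak e'=\ker\kappa_Q$. This is a subalgebra, and $\kappa$ restricts to a cocycle $\mathfrak e'\to Y'$ with kernel $\mathfrak h_{\mathbb C}$. It is therefore enough to show that
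$$\mathfrak e'\text{ is admissible and }\ \mu(\mathfrak e)-\mu(\mathfrak e')\le\dim Q.\tag{12}$$

The ideal $\mathfrak e\cap\mathfrak N$ acts nilpotently on the simple module $Q$, hence trivially. So the restriction of $\kappa_Q$ to this ideal is a homomorphism of $\mathfrak e$-modules. It is either surjective or zero.

**Case 1: the restriction is surjective.** Then $\mathfrak e=\mathfrak e'+(\mathfrak e\cap\mathfrak N)$. The data $I$ and $\mathfrak a'$ do not change, and the dimension of the intersection with $\mathfrak N$ drops by $\dim Q$. This gives (12).

In the remaining cases $\mathfrak e'\cap\mathfrak N=\mathfrak e\cap\mathfrak N$, and $\kappa_Q$ is a cocycle of the reductive Lie algebra $\mathfrak e/(\mathfrak e\cap\mathfrak N)$.

**Case 2: the restriction is zero and $Q$ is trivial.** Then $\kappa_Q$ is a character, and it vanishes on $\mathfrak h_{\mathbb C}$ and on the $\mathfrak m_j$, $j\in I$. So $I$ does not change and $\dim\mathfrak a'$ drops by at most one. Again (12) holds.

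**Case 3: the restriction is zero and $Q$ is nontrivial.** The first cohomology of a reductive Lie algebra in a nontrivial simple module vanishes. Hence $\kappa_Q(x)=xw$ for some $\mathfrak h$-fixed $w\in Q$. If $w=0$, then $\mathfrak e'=\mathfrak e$ and there is nothing to prove.

Let $w\neq0$. Ideals contained in $\mathfrak h_{\mathbb C}$ annihilate $w$, and hence all of $Q$. So $Q=\bigotimes_{j\in I}Q_j$ with simple $\mathfrak m_j$-modules $Q_j$, and $\mathfrak a'$ acts by a character $\chi$. By (6), $w$ is a tensor product of $\mathfrak k_j$-fixed vectors.

Let $I_1$ be the set of those $j\in I$ for which $Q_j$ is nontrivial. By (6), the sum of $\mathbb Cw$ and the spaces $\mathfrak q_jw\cong\mathfrak q_j$, $j\in I_1$, is direct. Thus $\mathfrak e'$ is admissible, with data $I\setminus I_1$ and $\ker\chi$, and
$$\mu(\mathfrak e)-\mu(\mathfrak e')\le\sum_{j\in I_1}(d_j-1)+\max(|I_1|,1).$$
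If $I_1$ is empty, the right-hand side is $1$. Otherwise, since every $d_j\ge2$, it equals
$$\sum_{j\in I_1}d_j\le\prod_{j\in I_1}d_j\le\dim Q.$$
This proves (12). $\square$

**Proof of Theorem 2.** Part (i) follows from Proposition 6 and (4).

For (ii), take $\mathcal X$ and $\Gamma$ from Section 4. The isotypic components of the comodule $\Gamma$ have finite rank over $R$. By Nakayama's lemma,
$$\text{a subcomodule of $\Gamma$ that maps onto $\bar\Gamma$ equals $\Gamma$.}\tag{13}$$
In particular $\Gamma$ is finitely generated over $\mathcal X$. By (4) and Proposition 4, $\dim\Gamma=\mu(H)$.

Let $\Gamma'=\Gamma\cap\mathbb K\,\mathcal X\mathrm d\mathcal X$. This is a covariant sub-bimodule containing $\mathrm d\mathcal X$, and $\Gamma'\cap\hbar\Gamma=\hbar\Gamma'$. So it inherits (C1) and (C2), and $W(\Gamma')\subseteq W(\Gamma)$. By Proposition 6,
$$\dim W(\Gamma')\ge\mu(H)=\dim W(\Gamma).$$
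Hence $\bar\Gamma'=\bar\Gamma$, and $\Gamma'=\Gamma$ by (13). This is (C3).

Over $\mathbb K$, the left-covariant FODC $\mathcal A\,\mathrm d\mathcal A$ has the form $\mathcal A\otimes P'$ for a subspace $P'\subseteq\mathbb K\otimes P$. By (C3) it induces $\Gamma$. So $P'$ contains $(\varepsilon\otimes\mathrm{id})\Gamma$, which equals $P$ by Proposition 4 and Nakayama's lemma. Therefore this FODC has dimension $\mu(H)$, and the $X_k$ form a basis of its quantum tangent space.

If $L=U$, or if $f>c$ and the second version is used, then $\theta\in\Gamma$. In these cases (9) shows that the calculus is inner. $\square$

**Remarks.** 1. Part (ii) concerns the quantization constructed in Section 3. We do not claim that the bound is attained on every quantization of $U/H$.

2. Let the invariant form be normalized as usual. The field $\mathbb K$ embeds into $\mathbb C$ with $q=e^{\hbar/2}$ sent to any prescribed transcendental number. So the construction also gives calculi of dimension $\mu(H)$ for these numerical values of $q$.

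## 6. Application to calculi of classical dimension

Since $\dim U/H=\dim U/L+\sum_j\dim S_j+f$, formula (1) can be rewritten as
$$\mu(H)-\dim U/H=\sum_{j=1}^c(d_j-1-\dim S_j)+\max(c-f,0).\tag{14}$$
By (6), all terms on the right are nonnegative.

**Corollary 7.** *For a coisotropic closed subgroup $H$, the following are equivalent.*

(i) *Some quantization of $U/H$ carries a FODC of classical type.*

(ii) *$\mu(H)=\dim U/H$.*

(iii) *We have $c\le f$, and every $S_j$ is locally one of the spaces*
$$SU(n)/SO(n),\quad SU(n),\quad SU(2n)/Sp(n),\quad S^n\quad(n\ge2),\qquad E_6/F_4.$$

Condition (iii) says that $L/H$ is locally the Shilov boundary of a symmetric tube domain, possibly a point. The same kind of list occurs in the classical study of invariant flat projective structures [Ag].

**Proof.** Proposition 6 and (14) show that (i) implies (ii). If (ii) holds, the map in (C2) is bijective for the calculus of Section 4, and $\Gamma=\mathcal X\mathrm d\mathcal X$ by (13). This gives (i).

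By (14), it remains to show that $d_j=\dim S_j+1$ exactly for the listed spaces. For these spaces the spherical modules $S^2\mathbb C^n$, $M_n(\mathbb C)$, $\Lambda^2\mathbb C^{2n}$, $\mathbb C^{n+1}$ and $\mathbb C^{27}$ have the required dimension.

For the converse we follow the argument of Koecher and Vinberg; see [FK, Chapter III]. Suppose that $V=\mathbb Cv\oplus\mathfrak q_jv$ is a nontrivial simple spherical module. Write $\mathfrak k'\oplus\mathfrak q'$ for the Cartan decomposition of $\mathfrak m_0\cap\mathfrak m_j$. By the Cartan–Helgason theorem [He], $V$ has an antilinear automorphism commuting with this real Lie algebra. By (6) it can be normalized to fix $v$. Its fixed space $V_{\mathbb R}=\mathbb Rv\oplus\mathfrak q'v$ is then a real submodule. It carries a scalar product for which $\mathfrak k'$ is skew and $\mathfrak q'$ is symmetric.

For $x\in V_{\mathbb R}$, let $M_x\in\mathbb R\,\mathrm{id}\oplus\mathfrak q'$ be the unique operator with $M_xv=x$, and put $xy=M_xy$. This product has unit $v$. It is commutative, because $[M_x,M_y]\in\mathfrak k'$ annihilates $v$.

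Every $\partial\in\mathfrak k'$ is a skew derivation of the product. Hence $\langle x^2,\partial x\rangle=-2\langle x^2,\partial x\rangle$, and this number is zero. Consequently
$$\langle x^2(xy)-x(x^2y),z\rangle=\langle x^2,[M_z,M_y]x\rangle=0.$$
So $V_{\mathbb R}$ is a Euclidean Jordan algebra. It is simple, since its ideals are submodules. Further, $\mathfrak k'\oplus\mathfrak q'$ is the semisimple part of its structure algebra. By the classification of simple Euclidean Jordan algebras [FK, Chapter V], this Lie algebra is one of
$$\mathfrak{sl}_n(\mathbb R),\quad\mathfrak{sl}_n(\mathbb C),\quad\mathfrak{sl}_n(\mathbb H),\quad\mathfrak{so}(n,1),\quad\mathfrak e_{6(-26)}.$$
The compact dual spaces are those in (iii). $\square$

We end with some examples. Coisotropic subgroups are obtained from any standard Levi subgroup by choosing an involution of its semisimple part in maximally split position and a subtorus of its centre.

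**Example 1.** If $H$ contains the semisimple part of $L$, then $c=0$ and a calculus of classical type exists. This covers flag manifolds of every type, torus bundles over them, and all complex and quaternionic Stiefel manifolds. For $U(N)/U(N-1)$ we get $\mu=2N-1$. Here the modules $R\theta_0\oplus N^\pm$ are twists of the vector representation and its dual. The two versions in Section 4 then give tangent spaces of the form $\mathcal T_4^{\mathcal Z}$ and $\mathcal T_1^{\mathcal Z}$ of [S].

**Example 2.** Consider the real Stiefel manifold $SO(N)/SO(N-k)$ with $1\le k\le N-3$. For even $k$ we have $c=0$. For odd $k$ we have $c=1$, $S_1=S^{N-k}$ and $f=(k-1)/2$. So the classical dimension is attained exactly when $k\ge2$. For the sphere $S^{N-1}$ the minimum is $N$; compare [We].

**Example 3.** The spaces $SU(n+1)/SO(n)$, $Sp(n)/SO(n)$ and $E_7/F_4$ have $c=f=1$ and carry calculi of classical type. For $SU(2n)/(SO(n)\times SO(n))$ we have $c=2$ and $f=1$, so exactly one additional one-form is needed.

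**Example 4.** The answer depends on the position of $H$. For complex projective space with the standard Levi subgroup as stabilizer, $\mu=2N-2$. For the conjugates in (Q2) with $|\phi|<1$ we have $L=U=SU(N)$, and the smallest nontrivial spherical module is the adjoint one. Hence $\mu=N^2-1$. For $N=2$ this is the dimension of Podleś' calculus.

## References

[Ag] Y. Agaoka, Invariant flat projective structures on homogeneous spaces, Hokkaido Math. J. 11 (1982).

[BM] E. J. Beggs, S. Majid, Semiclassical differential structures, Pacific J. Math. 224 (2006).

[CHP] A. Carotenuto, C. Hohlweg, P. Papi, Convex orders in root systems and quantum tangent spaces, arXiv:2610.35091.

[De] P. Delorme, Classification des triples de Manin pour les algèbres de Lie réductives complexes, J. Algebra 246 (2001); arXiv:math/0003123.

[DNTY] K. De Commer, S. Neshveyev, L. Tuset, M. Yamashita, Comparison of quantizations of symmetric spaces: cyclotomic Knizhnik–Zamolodchikov equations and Letzter–Kolb coideals, Forum Math. Pi 11 (2023); arXiv:2009.06018.

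[Dr] V. G. Drinfeld, On Poisson homogeneous spaces of Poisson–Lie groups, Theoret. Math. Phys. 95 (1993).

[FK] J. Faraut, A. Korányi, *Analysis on Symmetric Cones*, Oxford University Press, 1994.

[Ha] E. Hawkins, Noncommutative rigidity, Comm. Math. Phys. 246 (2004).

[He] S. Helgason, *Groups and Geometric Analysis*, Academic Press, 1984.

[Her] U. Hermisson, Construction of covariant differential calculi on quantum homogeneous spaces, Lett. Math. Phys. 46 (1998).

[HK] I. Heckenberger, S. Kolb, The locally finite part of the dual coalgebra of quantized irreducible flag manifolds, Proc. London Math. Soc. 89 (2004).

[Ka] E. Karolinsky, The classification of Poisson homogeneous spaces of compact Poisson–Lie groups, Mat. Fiz. Anal. Geom. 3 (1996).

[Ko] S. Kolb, Quantum symmetric Kac–Moody pairs, Adv. Math. 267 (2014).

[KS] A. Klimyk, K. Schmüdgen, *Quantum Groups and Their Representations*, Springer, 1997.

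[Le] G. Letzter, Symmetric pairs for quantized enveloping algebras, J. Algebra 220 (1999).

[Lu] J.-H. Lu, A note on Poisson homogeneous spaces, Contemp. Math. 450 (2008).

[LW] J.-H. Lu, A. Weinstein, Poisson Lie groups, dressing transformations, and Bruhat decompositions, J. Differential Geom. 31 (1990).

[Ma] M. Matassa, Equivariant quantizations of the positive nilradical and covariant differential calculi, arXiv:2404.18544.

[MT] S. Majid, W.-Q. Tao, Noncommutative differentials on Poisson–Lie groups and pre-Lie algebras, Pacific J. Math. 284 (2016).

[OS] R. Ó Buachalla, P. Somberg, Lusztig's positive root vectors and a Dolbeault complex for the A-series full quantum flag manifolds, arXiv:2312.13493.

[P] P. Podleś, Differential calculus on quantum spheres, Lett. Math. Phys. 18 (1989).

[S] K. Schmüdgen, On the construction of covariant differential calculi on quantum homogeneous spaces, J. Geom. Phys. 30 (1999); arXiv:math/9804143.

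[W] S. L. Woronowicz, Differential calculus on compact matrix pseudogroups (quantum groups), Comm. Math. Phys. 122 (1989).

[We] M. Welk, Covariant first order differential calculus on quantum Euclidean spheres, arXiv:math/0008183.

[Wo] J. A. Wolf, The action of a real semisimple group on a complex flag manifold I, Bull. Amer. Math. Soc. 75 (1969).
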